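\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\calO}{\mathcal O}
\newcommand{\frakm}{\mathfrak m}
\newcommand{\fraka}{\mathfrak a}
\newcommand{\frakp}{\mathfrak p}
\newcommand{\frakq}{\mathfrak q}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\rhob}{\bar\rho}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{The size of congruence classes of newforms mod 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
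\maketitle

\begin{abstract}
We show that, up to a bounded factor, Atkin--Lehner signs account for the size of a typical mod 2 congruence class of newforms obtained by level raising. We also compute how often such a class has exactly one newform with each sign pattern. The proofs involve a symmetric matrix of linking numbers and random perturbations of Galois deformation rings.
\end{abstract}

\section{Introduction}

In this paper, we bound from above the number of newforms in a congruence class mod 2. Martin \cite{Ma} and Le Hung and Li \cite{LL} showed that one can often change the Atkin--Lehner signs of a newform without changing it mod 2. A class whose level has $\omega$ prime factors then has on the order of $2^\omega$ members or more. Martin took this as evidence that congruences are far more plentiful at 2 than at odd primes. We ask whether the signs are the whole explanation.

Fix an embedding of $\bar\Q$ in $\bar\Q_2$, and let $\lambda$ be the resulting prime above 2. All newforms have weight 2, trivial character and odd squarefree level. Two newforms are congruent if their coefficients $a_p$ agree mod $\lambda$ for all $p$ dividing neither level.

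Fix a newform $f$ of level $M$, with mod $\lambda$ representation $\rhob$. We assume throughout that $f$ is generic in the following sense.
\begin{enumerate}[(H1)]
\item The image of $\rhob$ is $\SL_2(\F)$, where $\F$ is a field of order $q\ge 4$.
\item The reduction of $a_2(f)$ lies in $\F\smallsetminus\{0,1\}$.
\item $\rhob$ is nontrivial on complex conjugation and on the decomposition group at each $p|M$.
\item No other newform of level $M$ with the same Atkin--Lehner signs is congruent to $f$.
\end{enumerate}

Call $g\in G_\Q$ \emph{admissible} if $\rhob(g)$ has order 2. Call a prime $\ell\nmid 2M$ admissible if its Frobenius is. These primes have density $1/q$, and make up a proportion $1-q^{-2}$ of the primes at which the level can be raised.

Let $N$ be a product of distinct admissible primes. The number of newforms of level $MN$ congruent to $f$ with a given sign pattern does not depend on the pattern (Proposition~\ref{prop:count}). Denote it by $\mu(N)$, so the whole class has
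\[ 2^{\omega(MN)}\mu(N) \]
members. Write $\PP_{t,X}$ for probability when $N$ is the product of $t$ distinct admissible primes up to $X$, chosen uniformly. Our first main result says that $\mu(N)$ stays bounded as the number of primes grows.

\begin{thm}\label{thm1}
For every $\eta>0$ there is a constant $B$ such that
\[ \limsup_{t\to\infty}\ \limsup_{X\to\infty}\ \PP_{t,X}\big(\mu(N)>B\big)<\eta. \]
\end{thm}

Our second main result decides when the signs explain everything.

\begin{thm}\label{thm2}
Let $N$ have $t$ prime factors. There is a symmetric matrix $L=(L_{\ell\ell'})_{\ell,\ell'|N}$ over $\F$, with diagonal entries
\[ L_{\ell\ell}=\Big(\frac{\ell+1-a_\ell(f)}2\Big)^2 \bmod\lambda, \]
such that $\mu(N)=1$ if $L$ is invertible, and $\mu(N)\ge 2^n$ if $L$ has corank $n$. As $X\to\infty$, this matrix becomes uniformly distributed among symmetric $t\times t$ matrices. In particular,
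\[ \lim_{X\to\infty}\PP_{t,X}\big(\mu(N)=1\big)=\prod_{i=1}^{\lceil t/2\rceil}(1-q^{1-2i}). \]
\end{thm}

So the count $2^{\omega(MN)}$ is exact for more than $73\%$ of these levels. On the other hand, every corank has positive limiting probability, so $B$ must depend on $\eta$. The case $t=1$ gives

\begin{cor}
Let $\ell$ be admissible. There is exactly one newform of level $M\ell$ congruent to $f$ with each sign pattern if and only if $a_\ell(f)\not\equiv\ell+1 \bmod 4$ in $\bar\Z_2$.
\end{cor}

For example, take $f$ of level 67 with Atkin--Lehner sign $+1$. The space of such forms has dimension 2, and $a_2(f)$ and $a_3(f)$ are roots of $x^2+3x+1$. This gives (H2) and (H4). It also gives elements of orders 3 and 5 in the image of $\rhob$, hence (H1) with $q=4$. The representation is ramified at 67 by \cite{Ta}. Finally, $X_0^+(67)$ has the model $y^2=x^6+2x^5+x^4-2x^3+2x^2-4x+1$ \cite{Ga}, and this sextic has nonreal roots, so (H3) holds. Here the product in Theorem~\ref{thm2} tends to $0.7375\ldots$.

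The results of \cite{Ma} and \cite{LL} produce congruences, and thus give lower bounds for the size of a class. Modulo odd primes, the methods of Ramakrishna \cite{Ra} and Khare--Ramakrishna \cite{KR} construct special levels at which a class has a prescribed small size. We do not know of an earlier upper bound of the correct order for typical classes mod 2.

Theorem~\ref{thm2} is a statement about tangent spaces, in the spirit of the work of Swinnerton-Dyer \cite{SD} and Klagsbrun--Mazur--Rubin \cite{KMR} on 2-Selmer ranks. Theorem~\ref{thm1} requires control of deformations to all orders. In this respect it resembles Smith's work on $2^\infty$-Selmer groups \cite{Sm}, though our problem is nonlinear and the method is different.

\medskip
We now describe the proofs. In Section~\ref{sec:def} we use \cite{KW} and \cite{Ki} to identify $\mu(N)$ with the length of a deformation ring mod 2. In Section~\ref{sec:link} we show its tangent space is the kernel of $L$. The symmetry of $L$ is a reciprocity law, available because $\Q$ contains the square roots of unity.

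The diagonal entries of $L$ are self-linking numbers, like the spins of \cite{FIMR}, and such invariants are usually beyond the reach of the Chebotarev theorem. To compute them we combine two known ideas. One is Dummigan's observation \cite{Du} that in characteristic 2 the adjoint representation involves the standard one. The other is the use of Heisenberg groups by Poonen and Rains \cite{PR}.

For Theorem~\ref{thm1}, we show in Section~\ref{sec:add} that adding a suitable pair of primes to the level perturbs the equations of the deformation ring by a term of high order, roughly $u\,du$. We then borrow the planting method from probabilistic combinatorics: a random level already contains so many such pairs that adding one more does not change its distribution. If $\mu(N)$ were not bounded in probability, a limit of our rings would have positive dimension. In Section~\ref{sec:bdd} we show the perturbation tends to shrink such a limit, which contradicts the invariance of its distribution.

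We do not determine the full limiting distribution of $\mu(N)$. We also do not treat Eisenstein or dihedral classes, or levels ordered by size.

\section{Deformation rings}\label{sec:def}

Let $W$ be the ring of Witt vectors of $\F$, $\chi$ the 2-adic cyclotomic character and $c$ a complex conjugation. For an odd prime $\ell$, choose a Frobenius element $\sigma_\ell$ and a generator $\tau_\ell$ of tame inertia. We write $\frakm$ for the maximal ideal of any local ring.

Let $S$ be a finite set of admissible primes with product $N$, and $\eps$ a sign pattern for $MN$. Consider deformations $\rho$ of $\rhob$ with determinant $\chi$, unramified outside $2MN$, such that:
\begin{enumerate}[(a)]
\item $\tr\rho(c)=0$;
\item at 2, $\rho$ has a stable line with unramified quotient $\psi$, where $\psi(\mathrm{Frob}_2)$ lifts $a_2(f)\bmod\lambda$;
\item at $p|MN$, $\rho$ has a stable line whose quotient is the unramified character $\sigma_p\mapsto-\eps_p$.
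\end{enumerate}
By (H2), (H3) and admissibility, the lines are unique and these are closed conditions. The corresponding spaces of local lifts are formally smooth over $W$ of relative dimensions 2, 4 and 3. For (a) this holds as $\rhob(c)$ is not scalar. For (b) and (c) one chooses a line, the quotient character and a cocycle, and the cocycles form a free module of rank 2.

Let $R_S^\eps$ be the universal ring. The quotient $R_S=R_S^\eps/2$ does not depend on $\eps$. Denote its universal representation by $\rho_S:G_\Q\to\SL_2(R_S)$, its tangent space by $T_S$, and put $n_S=\dim T_S$.

At an admissible prime $\ell$, consider the lifts to $\F$-algebras of the shape
\begin{equation}\label{eq:union}
\tr\rho(\sigma_\ell)=h_\ell,\qquad \rho(\tau_\ell)=1+y_\ell(\rho(\sigma_\ell)-1),\qquad y_\ell h_\ell=0.
\end{equation}
They form the hypersurface $y_\ell h_\ell=0$ in a smooth space of dimension 4, on which $y_\ell$ and $h_\ell$ are two of the coordinates. The component $y_\ell=0$ consists of the unramified lifts, and $h_\ell=0$ is condition (c).

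For a finite set $P$ of admissible primes disjoint from $S$, let $R_{S,P}$ be the variant of $R_S$ in which we allow \eqref{eq:union} at $P$. We write $y_P$ and $h_P$ for the tuples indexed by $P$. Note that
\begin{equation}\label{eq:common}
R_S/(h_P)=R_{S\cup P}/(y_P).
\end{equation}

\begin{lem}\label{lem:pres}
The ring $R_S^\eps$ is a quotient of $W[[x_1,\dots,x_{n_S}]]$ by $n_S$ elements. If $R_{S,P}$ has embedding dimension $d$, then $d\ge|P|$, and $R_{S,P}$ is a quotient of $\F[[x_1,\dots,x_d]]$ by the products $y_\ell h_\ell$ for $\ell\in P$ and $d-|P|$ further elements.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $\infty$, the primes in $P$, and those dividing $2MN$. By \cite[\S4, proof of Prop.~4.5]{KW}, which allows $p=2$, the deformation ring framed at $\Sigma$ has a presentation over the tensor product of the local lifting rings with $|\Sigma|-1$ more generators than relations. Framing adds $4|\Sigma|-1$ variables. The local rings contribute $3|\Sigma|+|P|$ variables and the relations $y_\ell h_\ell\in\frakm^2$. Now eliminate redundant variables.
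\end{proof}

\begin{prop}\label{prop:count}
For each $\eps$, the number of newforms of level $MN$ with signs $\eps$ congruent to $f$ is $\dim_\F R_S$. The ring $R_S$ is an Artinian complete intersection, and $\dim_\F R_S\ge 2^{n_S}$.
\end{prop}

\begin{proof}
Condition (b) forces characteristic zero points to be Barsotti--Tate, and $\rhob$ is modular with nonsolvable image. Hence $R_S^\eps$ is finite over $W$ \cite[Thm.~10.1]{KW}, and its $\bar\Q_2$-points are modular \cite[Thm.~0.1]{Ki}. By local-global compatibility they correspond exactly to the newforms in question. The adjoint Bloch--Kato Selmer group of a non-CM newform vanishes \cite{NT}, so $R_S^\eps[1/2]$ is reduced.

By Lemma~\ref{lem:pres} and finiteness, $R_S^\eps$ is a flat complete intersection. Its rank $\dim_\F R_S$ is therefore the number of newforms. The $n_S$ relations of $R_S$ lie in $\frakm^2$, which gives the inequality.
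\end{proof}

In particular (H4) says $R_\emptyset=\F$, and the representation $\rho_f$ of $f$ is defined over $W$.

\section{Linking matrices}\label{sec:link}

\subsection{Reciprocity}
Let $\rho$ be a lift of $\rhob$ to an Artinian $\F$-algebra $A$, let $J$ be a finite $A$-module, and put $J^\vee=\mathrm{Hom}_\F(J,\F)$. Lifts of $\rho$ to $A\oplus J$ have the form $(1+z)\rho$, for cocycles $z$ with values in $\sll\otimes J$. The trace form pairs $\sll\otimes J$ with $\sll\otimes J^\vee$. Since $\F=\F\otimes\mu_2$, the cup product of two cocycles has local invariants in $\F$. For global cocycles these sum to zero.

\begin{lem}\label{lem:local}
Let $z,z'$ be local cocycles with values in $\sll\otimes J$ and $\sll\otimes J^\vee$.
\begin{enumerate}[(i)]
\item If both are tangent to the same one of the conditions (a), (b), (c), or to the unramified condition, then $z\cup z'$ has invariant $0$.
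\item Suppose $\rho$ is unramified at the admissible prime $\ell$ and $h_\ell J=0$. Suppose $z(\tau_\ell)=y(\rho(\sigma_\ell)-1)$, put $h=\tr(z(\sigma_\ell)\rho(\sigma_\ell))$, and likewise for $z'$. Then the invariant is $\langle y,h'\rangle+\langle h,y'\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The unramified case is standard. In cases (a)--(c), make $\rho$ upper triangular. A tangent cocycle is then upper triangular up to the coboundary of some matrix. The coboundary of a diagonal matrix is upper triangular, so we may take this matrix of trace zero. In characteristic 2 the trace form vanishes on upper triangular matrices of trace zero. This gives (i).

For (ii), evaluate the cup product on the tame relation. One gets $\tr(z(\sigma_\ell)z'(\tau_\ell))+\tr(z(\tau_\ell)z'(\sigma_\ell))$ plus a multiple of $\tr(z(\tau_\ell)z'(\tau_\ell))=0$.
\end{proof}

By Lemma~\ref{lem:pres} and $T_\emptyset=0$, the ring $R_{\emptyset,\{\ell\}}$ has a unique tangent vector $z_\ell$ with $y_\ell=1$. Define the linking numbers
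\[ L_{\ell\ell'}=h_\ell(z_{\ell'})=\tr(z_{\ell'}(\sigma_\ell)\rhob(\sigma_\ell)). \]
Lemma~\ref{lem:local}, applied to $z_\ell\cup z_{\ell'}$, gives $L_{\ell\ell'}=L_{\ell'\ell}$. Any element of $T_S$ equals $\sum_{\ell\in S}y_\ell z_\ell$, since the difference lies in $T_\emptyset$. So if $L_S$ is the matrix indexed by $S$, then
\begin{equation}\label{eq:ker}
T_S=\ker L_S.
\end{equation}

\subsection{Self-linking numbers}
Let $V=\F^2$ be the space of $\rhob$. The map
\[ (a,b)\mapsto\begin{pmatrix}ab&a^2\\ b^2&ab\end{pmatrix} \]
is an additive, equivariant bijection from $V$ to $\sll(\F)$ modulo scalars.

\begin{prop}\label{prop:diag}
We have $L_{\ell\ell}=\beta^2$, where $\beta=\frac12(\ell+1-a_\ell(f))\bmod 2$.
\end{prop}

\begin{proof}
Let $U=W^2$ be the lattice of $\rho_f$, with the pairing $[x,x']=\Tr_{W/\Z_2}\det(x,x')$. Make $U\times\Z/4(1)$ a group by
\[ (x,\zeta)(x',\zeta')=(x+x',\zeta+\zeta'+[x,x']). \]
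Its quotient $H$ by the central subgroup $2U\times 0$ is a Galois equivariant central extension of $V$ by $\mu_4$.

View $z_\ell$ as a cocycle $x$ with values in $V$, and let $a\in W$. The obstruction to lifting $ax$ to $H$ lies in $H^2(\Q,\mu_4)$. It vanishes at primes not dividing $2M\ell$, where everything is unramified. At $\infty$ and at primes dividing $2M$, the proof of Lemma~\ref{lem:local} shows the class of $x$ comes from the reduction of a stable line $U^+\subset U$. The image of $U^+\times 0$ in $H$ lifts this reduction equivariantly, so the obstruction vanishes there too. By reciprocity it vanishes at $\ell$.

Choose a basis $e,e'$ of $U$ with determinant 1 in which $\rhob(\sigma_\ell)=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $x(\tau_\ell)=e$, and the $e'$-coordinate $b$ of $x(\sigma_\ell)$ satisfies $b^2=L_{\ell\ell}$. Write $\sigma_\ell e=e+2e''$. Computing $\det(\rho_f(\sigma_\ell)-1)$ mod 4 gives $\det(e,e'')\equiv\beta\bmod 2$.

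A lift $\tilde x$ of $ax$ satisfies
\[ \tilde x(\sigma_\ell)\cdot\sigma_\ell\tilde x(\tau_\ell)\cdot\tilde x(\sigma_\ell)^{-1}=\tilde x(\tau_\ell)^\ell. \]
Here $\sigma_\ell\tilde x(\tau_\ell)$ differs from the right side by the central element $2\Tr(a^2\beta)$, and the conjugation contributes $2\Tr(a^2b)$. Thus $\Tr_{\F/\F_2}(a^2(b+\beta))=0$ for all $a$, and $b=\beta$.
\end{proof}

\subsection{Distribution}
We need the Chebotarev theorem in fields which depend on the other primes in the level.

\begin{lem}\label{lem:cheb}
Fix $t$ and $d$. As $X\to\infty$, all but a proportion $o(1)$ of the sets $S$ of $t$ admissible primes up to $X$ have the following property. In every Galois number field of degree at most $d$ unramified outside $2M$ and $S$, the Frobenius classes of the primes up to $X$ are equidistributed up to an error $o(1)$.
\end{lem}

\begin{proof}
These fields have discriminant at most $X^{O(1)}$. By the main theorem of \cite{LS}, all but $O(X^{1/2})$ Galois fields with degree and discriminant so bounded satisfy $\sum_{p\le X}\phi(\mathrm{Frob}_p)=o(X/\log X)$, uniformly for all nontrivial faithful irreducible characters $\phi$. Discard the sets $S$ containing a prime which ramifies in an exceptional field. For the other $S$, each irreducible character cuts out either a nonexceptional field, or one of the finitely many fields of degree at most $d$ unramified outside $2M$.
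\end{proof}

We will repeatedly use the following fact.
\begin{quote}
$(\dagger)$ If $Y\in\sll(\F)$ is not scalar and $\sigma$ is admissible, then $Y'\mapsto\tr(Y'\rhob(\sigma))$ maps the additive span of the conjugates of $Y$ onto $\F$.
\end{quote}
This holds because $\SL_2(\F)$ is transitive on $V\smallsetminus 0$.

By Tate's theorem \cite{Ta}, $\rhob$ is ramified at some $p|M$. The element $\tau_p^2$ is trivial in all of our deformations in characteristic 2, while $\rho_f(\tau_p^2)=1+2Y$ with $Y$ nonscalar mod 2. Multiply an admissible $\sigma$ by a random element of the normal subgroup generated by $\tau_p^2$. By $(\dagger)$, this makes $\beta$ uniform in $\F$, and it changes none of the representations in characteristic 2.

Similarly, the normal subgroup generated by $\tau_{\ell'}$ makes $\tr(z_{\ell'}(\sigma)\rhob(\sigma))$ uniform, and changes nothing which is unramified at $\ell'$. With Lemma~\ref{lem:cheb} and Proposition~\ref{prop:diag}, this proves

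\begin{lem}\label{lem:indep}
Fix $|S|$, $|P|$ and $k$, and let $X\to\infty$. For almost all $S$, as $P$ varies, the entries of $L_{S\cup P}$ indexed by $P\times P$ form a uniform symmetric matrix. This matrix is independent of the entries indexed by $P\times S$ and of the Frobenius classes at $P$ in $\rho_S\bmod\frakm^k$, taken jointly. The entries indexed by $P\times S$ are also uniform.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Combine Propositions~\ref{prop:count} and \ref{prop:diag} with \eqref{eq:ker}, and apply Lemma~\ref{lem:indep} with $S=\emptyset$. The proportion of invertible symmetric matrices is computed in \cite{Mac}.
\end{proof}

The counts in \cite{Mac} also show that the law of the corank converges to a probability distribution as $t\to\infty$.

We record one more consequence of $(\dagger)$. A nonzero element of $T_S$ has some $y_\ell\ne 0$, so it is nonzero on the trace of some admissible element. Hence
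\begin{equation}\label{eq:gen}
\text{the traces of admissible elements generate the ideal }\frakm\subset R_S.
\end{equation}

\section{Adding primes to the level}\label{sec:add}

\subsection{Relations as a differential form}
Put $n=n_S$ and $\calO=\F[[x_1,\dots,x_n]]$. We identify $\calO^n$ with the module of continuous 1-forms, so $dh\in\calO^n$ for $h\in\calO$.

\begin{prop}\label{prop:form}
There is a presentation $R_S=\calO/(\alpha)$, with $\alpha=(\alpha_1,\dots,\alpha_n)$, which has the following property. Let $P$ be disjoint from $S$, put $J=(y_P)\subset R_{S\cup P}$, and choose any lifts of the $h_\ell\in R_S$, $\ell\in P$, to $\calO$. Then the map $\calO\to R_{S\cup P}/J$ from \eqref{eq:common} has a lift $\calO\to R_{S\cup P}$ under which
\[ \alpha\equiv\sum_{\ell\in P}y_\ell\,dh_\ell \mod J^2. \]
\end{prop}

\begin{proof}
Write $R=R_S$ and $\Omega=\Omega_{R/\F}$. Let $A'\to A$ be a surjection of Artinian local $\F$-algebras with kernel $J$ of square zero, and let $R\to A$ be a homomorphism. We first attach to these an element $\theta\in\Omega\otimes_R J$.

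Let $\Sigma$ consist of $\infty$, $S$ and the primes dividing $2M$. Lift the representation over $A$ to a continuous map into $\SL_2(A')$. At each place in $\Sigma$, also lift it to a local representation satisfying the local condition, which is possible by smoothness. We get a 2-cocycle with local trivializations, i.e., a class $o\in H^2_c(\Z[1/\Sigma],\sll\otimes J)$.

A derivation $\partial:R\to J^\vee$ gives the cocycle $(\partial\rho_S)\rho_S^{-1}$. Its cup product with $o$ lies in $H^3_c(\Z[1/\Sigma],\F\otimes\mu_2)=\F$, and is independent of the local lifts by Lemma~\ref{lem:local}(i). This functional on derivations is $\theta$. It is functorial in $A'\to A$, and is unchanged if we enlarge $\Sigma$ using unramified local lifts.

Suppose there is a global lift to $A'$ which satisfies the conditions at $\Sigma$, has the shape \eqref{eq:union} at $P$ with $h_\ell J=0$, and is unramified elsewhere. Computing $o$ with this lift leaves only local cocycles at $P$. So Lemma~\ref{lem:local}(ii) gives
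\begin{equation}\label{eq:recip}
\theta=\sum_{\ell\in P}dh_\ell\otimes y_\ell.
\end{equation}

Next we choose the presentation. By \eqref{eq:gen}, there is a set $Q$ of $n$ admissible primes outside $S$ such that $h_Q$ is a basis of the dual of $T_S$. By the symmetry of $L$, every tangent vector of $R_{S,Q}$ has $y_Q=0$. Lemma~\ref{lem:pres} then gives $R_{S,Q}=\calO/(y_\ell h_\ell:\ell\in Q)$ and $R=\calO/(y_Q)$. Take $\alpha=y_Q$ for now.

The $R$-module $(\alpha)/(\alpha)^2$ is free. So for $A'=\calO/(\alpha)^2$ and $A=R$ we can write $\theta=\sum\omega_i\otimes\alpha_i$. Apply \eqref{eq:recip} to the quotient $\calO/\frakm(\alpha)$ of $R_{S,Q}$. It shows that the $\omega_i$ agree mod $\frakm$ with the $dh_\ell$, $\ell\in Q$, so they generate $\Omega$. After multiplying $\alpha$ by an invertible matrix over $\calO$, we may assume $\omega_i=dx_i$. By functoriality, we then have
\begin{equation}\label{eq:theta}
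\theta=\sum dx_i\otimes\alpha_i
\end{equation}
for any $A'\to A$ and any lift $\calO\to A'$.

Let $D=(\partial\alpha_i/\partial x_j)$, so $\Omega$ is the cokernel of $D^{\mathsf T}$ on $R^n$. Shifting the lift $\calO\to A'$ by $\xi\in J^n$ changes $\alpha$ by $D\xi$, and does not change $\theta$. Taking $A'=R\oplus R$, we see the image of $D$ lies in that of $D^{\mathsf T}$. These images have the same length since $R$ is Gorenstein, so they are equal.

Finally take $A'=R_{S\cup P}/(y_P)^2$ and $A=R_{S\cup P}/(y_P)$. By \eqref{eq:recip} and \eqref{eq:theta}, $\alpha-\sum y_\ell\,dh_\ell$ lies in $D^{\mathsf T}J^n=DJ^n$, where $J^n$ denotes $n$-tuples. A shift of the lift removes this difference.
\end{proof}

We fix such a presentation for each $S$.

\subsection{Neutral pairs}
Let $P$ be a pair of admissible primes outside $S$, and put $I=S\cup P$. Call $P$ \emph{neutral} if $T_I=T_S$. There are two ways to test this. Recall that the inverse of a symmetric matrix makes sense as a nondegenerate form on the orthogonal complement of its kernel.
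\begin{itemize}
\item From level $S$: the pair is neutral if and only if $h_P\subset\frakm^2$ in $R_S$, and the $2\times2$ matrix $C=L_P-L_{PS}L_S^{-1}L_{SP}$ is invertible.
\item From level $I$: the pair is neutral if and only if $y_P\subset\frakm^2$ in $R_I$, and the $P\times P$ block of $L_I^{-1}$ is invertible.
\end{itemize}
The meaning of $C$ is as follows. For any $y_P\in\F^2$ there is a class $\sum_{\ell\in I}y_\ell z_\ell$ on which $h_\ell$ vanishes for all $\ell\in S$, and it has $h_P=Cy_P$.

\begin{lem}\label{lem:neutral}
Let $P$ be neutral.
\begin{enumerate}[(i)]
\item The map $\calO\to R_I$ of Proposition~\ref{prop:form} is surjective, and under it $h_P\equiv Cy_P\bmod\frakm(y_P)$.
\item There is a map $R_I\to R_S/\frakm(h_P)$ lifting \eqref{eq:common} which sends $y_P$ to $C^{-1}h_P$.
\end{enumerate}
\end{lem}

\begin{proof}
Surjectivity follows from $y_P\subset\frakm^2$. Since $dh_\ell\equiv0\bmod\frakm$, the relations $\alpha$ map into $\frakm(y_P)$. So both $\rho_S$ and $\rho_I$ give deformations over $R_I/\frakm(y_P)$. They differ by a class of the kind just described, with coefficients in $(y_P)/\frakm(y_P)$. Comparing traces of Frobenius at $P$ gives (i).

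For (ii), modify $\rho_S\bmod\frakm(h_P)$ by such a class with $y_P=C^{-1}h_P$. The result satisfies condition (c) at $P$.
\end{proof}

\subsection{Planting a pair}
Fix $b\ge1$ and $k\ge2^b$. Let $\gamma$ be a Haar random element of $\ker\rhob\subset G_\Q$, independent of the primes. In any of the rings $R_S$, put
\[ v=\tr\rho_S(\gamma),\qquad r=\tr\rho_S(c\gamma),\qquad u=v^{2^b-1}r,\qquad \fraka_S=(u)+\frakm^k. \]
Then $v,r\in\frakm$ and $\fraka_S\subset\frakm^{2^b}$. By Cayley--Hamilton, $\rho_S(\gamma)^{2^b}$ is $v^{2^b-1}\rho_S(\gamma)$ plus a scalar. So for $\sigma_0=c\gamma^{2^b}$ we have
\begin{equation}\label{eq:sigma0}
\tr\rho_S(\sigma_0)=u,\qquad\rho_S(\sigma_0^2)=1+u\rho_S(\sigma_0).
\end{equation}

Let $p_S$ be the proportion of admissible elements of $G_\Q$ whose trace lies in $\fraka_S$. As $c$ is such an element, $p_S$ has a positive lower bound depending only on $q$, $n_S$ and $k$.

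Changing $v$ and $r$ modulo an ideal $J\subset\frakm$ changes $u$ only modulo $\frakm J$. Hence Lemma~\ref{lem:neutral} and Nakayama's lemma show that, for a neutral pair,
\[ h_P\subset\fraka_S\iff y_P\subset\fraka_I. \]
Call $P$ \emph{special} if it is neutral and these conditions hold. In this case $R_S/\fraka_S=R_I/\fraka_I$, compatibly with the representations. In particular $p_S=p_I$.

\begin{prop}\label{prop:plant}
Choose $\gamma$ and a set $S$ of $t-2$ admissible primes up to $X$ at random. Then choose a special pair $P$ of primes up to $X$ at random. The following hold with errors tending to $0$ as $X\to\infty$ and then $t\to\infty$.
\begin{enumerate}[(i)]
\item The set $I=S\cup P$ is uniformly distributed, in total variation.
\item Condition on $S$ and $\gamma$, and suppose $u\notin\frakm^k$ in $R_S$. Then with probability at least $1/2$ the following holds. For all lifts $v,r\in\calO$, with $w=vr$, there exist $e\in\calO^n$, $\kappa\in\calO^\times$ and a surjection $\calO\to R_I$ lifting $\calO\to R_S/\fraka_S$, under which
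\begin{equation}\label{eq:pert}
\alpha\equiv\kappa\,v^{2^{b+1}-4}\,w\,(dw+we)\mod\frakm^{k-1}.
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
By Lemmas~\ref{lem:cheb} and \ref{lem:indep}, given $S$ and $\gamma$, a random pair is special with probability $(1-1/q)p_S^2+o(1)$. Let $\Psi_P$ be the indicator that $P$ is special, divided by $(1-1/q)p_S^2$. The density of the planted $(I,\gamma)$ with respect to the uniform law is, up to negligible error, the average of $\Psi_P$ over the pairs $P\subset I$.

We evaluate this average for uniform $I$. Given $\ker L_I$, the form $G=L_I^{-1}$ is uniform among nondegenerate symmetric forms on $(\ker L_I)^\perp$. These make up more than half of all symmetric forms. For an unrestricted form with given diagonal, the events $G_{ij}^2\ne G_{ii}G_{jj}$ are independent with probability $1-1/q$.

Apply Hoeffding's inequality and a union bound over at most $2^t$ subsets. With probability $1-o(1)$, every set $E$ of coordinate vectors in $(\ker L_I)^\perp$ contains $(1-1/q)|E|^2+o(t^2)$ ordered pairs on which $G$ is invertible. Take $E=\{\ell\in I:y_\ell\in\fraka_I\}$, and put
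\[ \zeta_I=\frac{|E|}{t\,p_I}. \]
Fix $n_0$. On the event $n_I\le n_0$, the variable $\zeta_I$ is bounded and the average of $\Psi_P$ is $\zeta_I^2+o(1)$.

If $P$ is special, then $n_I=n_S$ and $\zeta_I=\zeta_S+o(1)$. Write $\EE_t$ for expectation over uniform sets of $t$ primes and $\gamma$, restricted to the event $n\le n_0$. For $j=0,2$ we get
\[ \EE_t[\zeta^{j+2}]=\EE_t[\zeta^j\Psi_P]+o(1)=\EE_{t-2}[\zeta^j]+o(1). \]
Therefore
\[ \EE_t[(\zeta^2-1)^2]=\EE_{t-4}[1]-2\,\EE_{t-2}[1]+\EE_t[1]+o(1)=o(1), \]
because the law of the corank converges. Letting $n_0$ grow proves (i).

For (ii), write $h_\ell\equiv\xi_\ell u\bmod\frakm^k$ for $\ell\in P$. The residue of $\xi_\ell$ in $\F$ is well defined. The element $\sigma_0^2$ is trivial in $\rho_S\bmod\fraka_S$ by \eqref{eq:sigma0}. It is also trivial in $\rho_f\bmod 4$ and in all first order deformations, since $\gamma^2$ is.

Multiply Frobenius elements by the normal subgroup generated by $\sigma_0^2$. By \eqref{eq:sigma0} and $(\dagger)$, the residue of $\xi=(\xi_\ell)$ is uniform in $\F^2$ and independent of $C$. Moreover $C$ is a uniform invertible symmetric matrix. So $\xi^{\mathsf T}C^{-1}\xi$ is a unit with probability $(1-q^{-1})(1-q^{-2})>1/2$.

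In that event, choose lifts of the $h_\ell$ which are congruent mod $\frakm^k$ to $\xi_\ell u$ in $\calO$. By Lemma~\ref{lem:neutral}(i), $y_P\equiv C^{-1}\xi u$ modulo $\frakm u+\frakm^k$. Proposition~\ref{prop:form} then gives $\alpha\equiv\kappa u(du+ue)\bmod\frakm^{k-1}$ with $\kappa$ a unit. Finally $u=v^{2^b-2}w$, and $du=v^{2^b-2}dw$ in characteristic 2.
\end{proof}

\section{Boundedness}\label{sec:bdd}

We now study the effect of \eqref{eq:pert} on a limit of the rings $R_S$.

\subsection{Choosing the perturbation}\label{sec:good}
Let $R=\calO/(\alpha_1,\dots,\alpha_n)$ have dimension $\delta\ge1$. Let $\Gamma\subset\SL_2(R)$ be a closed subgroup mapping onto $\SL_2(\F)$, with kernel $\Gamma_1$. Assume $\Gamma$ satisfies \eqref{eq:gen} and contains an admissible element $c$ of trace 0.

Let $\frakp\supset(\alpha)$ be a prime of $\calO$ of dimension $\delta$. Since $\calO_\frakp$ has dimension less than $n$, the $\alpha_i$ are analytically dependent there. Thus there is a homogeneous polynomial $\Phi$ over $\calO$ with
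\[ \Phi(\alpha)=0,\qquad\Phi\not\equiv0\bmod\frakp. \]

\begin{prop}\label{prop:good}
For all $\gamma$ in a nonempty open subset of $\Gamma_1$, there are lifts $v,r\in\calO$ of $\tr\gamma$ and $\tr c\gamma$ such that, with $w=vr$,
\[ w\,\Phi(dw+we)\notin\frakp\quad\text{for all }e\in\calO^n. \]
\end{prop}

Choose a prime $\frakq\supset\frakp$ of dimension 1 with $\Phi\not\equiv0\bmod\frakq$. The fraction field of $\calO/\frakq$ is a local field $K=\F'((s))$. Let $\Gamma_K\subset\SL_2(K)$ be the image of $\Gamma$, and $\Delta$ the kernel of $\Gamma\to\Gamma_K$. A continuous derivation $\partial:R\to K$ gives a cocycle $z_\partial(g)=(\partial g)g^{-1}$. One nonzero such derivation is $\partial_s=d/ds$.

\begin{lem}\label{lem:rigid}
\
\begin{enumerate}[(i)]
\item If $\partial(\tr g)=\phi(g)\tr g$ for a continuous homomorphism $\phi:\Gamma\to K$, then $\partial=0$.
\item The group $\Gamma_K$ is open in $\SL_2(K)$.
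\item If $z_\partial$ is scalar on $\Delta$, then $\partial$ is a multiple of $\partial_s$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $\phi\ne0$, scale so that $\phi$ is integral and nonzero mod $s$. By \eqref{eq:gen}, $\partial R\subset s\F'[[s]]$. So $\phi$ vanishes mod $s$ on all elements with unit trace. These are more than half of $\Gamma$, a contradiction. Thus $\phi=0$, and $\partial=0$ by \eqref{eq:gen}.

(ii) The group $\Gamma_K$ is infinite and nonsolvable, hence Zariski dense. By Pink's theorem \cite[Thm.~0.2]{Pi}, there is a local subfield $K_0\subset K$ and a quaternion algebra $\mathcal B\subset M_2(K)$ over $K_0$ with the following properties. The image of $\Gamma_K$ in $\PGL_2(K)$ lies in $\mathcal B^\times/K_0^\times$, and $\Gamma_K$ contains an open subgroup of the norm one group of $\mathcal B$.

Squares of traces lie in $K_0$, so $K_0$ is $K$ or the subfield $K^2$ of squares. In the latter case write $g=a_gg_0$ with $a_g\in K^\times$ and $g_0\in\mathcal B^\times$. Then $\partial_s(\tr g)=(\partial_sa_g/a_g)\tr g$, contradicting (i).

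(iii) Modulo scalars, $z_\partial$ descends to a cocycle $z$ on $\Gamma_K$. Use the upper right and lower left entries as coordinates on $\sll(K)$ modulo scalars. Then $\mathrm{diag}(d,d^{-1})$ acts by $(d^2,d^{-2})$, and the upper unipotent element $n^+(a)$ acts by $(X,Y)\mapsto(X+a^2Y,Y)$. After subtracting a coboundary, $z$ vanishes on the diagonal subgroup.

Since $n^+(a)^2=1$, we have $z(n^+(a))=(\phi^+(a),0)$ for small $a$. Here $\phi^+$ is additive and $\phi^+(d^2a)=d^2\phi^+(a)$ for $d$ near 1. So $\phi^+$ extends to a $K^2$-linear map, i.e., $\phi^+(a)=c_0a+c_1\partial_sa$. Subtract $c_1z_{\partial_s}$ and the coboundary of $\mathrm{diag}(c_0,0)$, to get $\phi^+=0$.

Likewise $z(n^-(a'))=(0,\phi^-(a'))$ for lower unipotent elements. Write $n^+(a)n^-(a')$ as a product of lower unipotent, diagonal and upper unipotent elements, in that order. Comparing first coordinates of $z$ gives $a^2\phi^-(a')=0$. So $z$ vanishes on an open subgroup, and hence on $\Gamma_K$, as open subgroups have no fixed vectors.

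Thus the cocycle of $\partial-c_1\partial_s$ is scalar up to the coboundary of a matrix. By (i), $\partial=c_1\partial_s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:good}]
View differentials in $K^n$. Let $\Lambda$ be the linear form on $K^n$ given by evaluation on $\partial_s$. Factor $\Phi=\Lambda^j\Phi_1$ over $K$, where $\Phi_1$ does not vanish identically on $\ker\Lambda$.

By Lemma~\ref{lem:rigid}(ii), we can choose $\gamma_0\in\Gamma_1$ such that $c\gamma_0$ is conjugate to $c$ and has a different fixed line over $K$. For $\gamma\in\gamma_0\Delta$ we then have $v\ne0$ and $r=0$ in $K$. In particular $dr\in\ker\Lambda$. We claim that the $dr$, for all such $\gamma$ and all lifts $r$, are Zariski dense in $\ker\Lambda$.

Take a basis over $K$ in which $c\gamma_0$ is upper unipotent. Let $\Omega^0$ be the quotient of $\ker\Lambda$ by the span of the $d\alpha_i$. For $\gamma=\gamma_0g$, the image of $dr$ in $\Omega^0$ is a fixed nonzero multiple of the lower left entry of $dg$. As $g$ runs over $\Delta$, these entries form an additive group. Conjugating by diagonal matrices shows that it is stable under all small elements of $K^2$.

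This group spans $\Omega^0$ over $K$. Indeed, if a derivation $\partial$ kills it, then modulo scalars $z_\partial(\Delta)$ is $\Gamma_K$-stable and lies in a line. So it is zero, and Lemma~\ref{lem:rigid}(iii) shows that $\partial$ kills $\Omega^0$. Hence the group is Zariski dense in $\Omega^0$. Changing the lift $r$ adds any $\calO$-combination of the $d\alpha_i$, and the claim follows.

So there are $\gamma\in\gamma_0\Delta$ and lifts for which $w=0$ and $\Phi_1(dw)\ne0$ in $K$. The trace is a submersion at a nontrivial unipotent element of $\SL_2(K)$, and the map $\Gamma\to\SL_2(K)$ is open. We can therefore move $\gamma$ and the lifts arbitrarily little so that $w$ becomes nonzero in $K$, with odd valuation.

For a small enough move, $\Phi_1(dw+we)\ne0$ for all $e$, by continuity. Also $\Lambda(dw+we)=\partial_sw+w\Lambda(e)$ is nonzero, since $\partial_sw$ has smaller valuation than $w$ and $\Lambda(e)$ is integral. These conditions persist under further small moves, as $\calO^n$ is compact.
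\end{proof}

\subsection{Semicontinuity}
Let $R$ be a complete Noetherian local $\F$-algebra with residue field $\F$ and dimension $\delta$. Let $m$ be the least rank of $R$ over $\F[[a_1,\dots,a_\delta]]$, as $a$ runs over systems of parameters. We call $(\delta,m)$ the \emph{size} of $R$, and order sizes lexicographically.

\begin{lem}\label{lem:semi}
Let $R=\calO/\mathfrak b$ and $R_i=\calO/\mathfrak b_i$, where $\mathfrak b_i+\frakm^{k_i}=\mathfrak b+\frakm^{k_i}$ and $k_i\to\infty$. For large $i$, the size of $R_i$ is at most that of $R$.

Suppose moreover that $\vartheta_i\to\vartheta$ in $\calO$, that $\vartheta_i$ is nilpotent in $R_i$, and that $\vartheta$ lies outside some prime of $R$ of maximal dimension. Then the inequality is strict for large $i$.
\end{lem}

\begin{proof}
Choose parameters $a$ realizing the size $(\delta,m)$ of $R$, lift them to $\calO$, and put $A=\F[[a]]$. For each $j$, Nakayama's lemma gives $R_i/(a)^j=R/(a)^j$ for large $i$. So a fixed finite set of monomials gives surjections $A^d\to R$ and $A^d\to R_i$, and their kernels agree modulo growing powers of $(a)$.

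Choose $d-m$ elements of the first kernel with a nonzero maximal minor. Approximate them by elements of the second. The minor stays nonzero, so $R_i$ has rank at most $m$. If the rank is 0, the dimension drops. This proves the first assertion.

Suppose the rank is $m$ for infinitely many $i$. The $m$ monomials complementary to the minor are then a basis of both $R$ and $R_i$ over the fraction field of $A$. In this basis, the matrices of multiplication by $\vartheta_i$, times the minors, have entries in $A$ and converge to the corresponding matrix for $\vartheta$. Hence that matrix is nilpotent, and $\vartheta$ lies in every prime of dimension $\delta$. This contradicts the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
Suppose the theorem fails. Then there is an $\eta>0$ such that, for every $k$, we can choose $t$ and then $X$ arbitrarily large with $\PP_{t,X}(\mu>k)\ge\eta$. Choose them so that the errors in Proposition~\ref{prop:plant} are at most $1/k$ for all $b$ with $2^b\le k$.

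For each $b$, consider the random data
\[ \big(n_S,\ \alpha,\ \rho_S(G_\Q),\ \rho_S(c),\ \rho_S(\gamma)\big)\quad\text{and}\quad R_I \]
from that proposition. The laws of $n_S$ are tight. For given $n_S$, there are finitely many possibilities for the data modulo any power of $\frakm$. So along a subsequence of $k$, the joint laws converge modulo every power of $\frakm$, for every $b$.

In the limit we get a random tuple $(n,\alpha,\Gamma,c,\gamma)$ with ring $R=\calO/(\alpha)$, coupled for each $b$ with a random complete local ring $R'_b$. Given $(n,\alpha,\Gamma,c)$, the element $\gamma$ is Haar random in $\Gamma_1$. The hypotheses on $\Gamma$ and $c$ in Section~\ref{sec:good} pass to the limit. Further, the limit has the following properties.
\begin{enumerate}[(1)]
\item We have $R'_b/\frakm^{2^b}\simeq R/\frakm^{2^b}$.
\item Each $R'_b$ has the same law as $R$. Indeed its law is independent of $b$ by Proposition~\ref{prop:plant}(i), and we let $b\to\infty$ in (1).
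\item With probability at least $\eta$, $R$ has positive dimension. This follows from (2), since a local ring of length greater than $k$ has length at least $j$ modulo $\frakm^j$ for all $j\le k$.
\item Suppose $vr$ is not nilpotent in $R$. Then with conditional probability at least $1/2$, for all lifts $v,r$ there are $e$, $\kappa$ and a surjection $\calO\to R'_b$ under which \eqref{eq:pert} is an equality. Its kernel agrees with $(\alpha)$ modulo $\frakm^{2^b}$. This follows from Proposition~\ref{prop:plant}(ii) by compactness.
\end{enumerate}

By (1) and Lemma~\ref{lem:semi}, the size of $R'_b$ is at most that of $R$ once $b$ exceeds a bound depending only on $R$.

Let $\mathcal G$ be the event that $R$ has positive dimension and $\gamma$ satisfies the conclusion of Proposition~\ref{prop:good}, for some $\frakp$ and $\Phi$. It has positive probability by (3). On $\mathcal G$, take the lifts given by that proposition. When the conclusion of (4) holds, the identity $\Phi(\alpha)=0$ shows that $w\,\Phi(dw+we)$ is nilpotent in $R'_b$. By Lemma~\ref{lem:semi} and the compactness of $\calO^n$, the size of $R'_b$ is then strictly smaller than that of $R$, once $b$ exceeds a bound depending only on the tuple.

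Put $F(R)=\sum2^{-\delta'-m'}$, summed over all pairs $(\delta',m')$ which are at most the size $(\delta,m)$ of $R$. This function is bounded and increases with the size. It drops by at least $2^{-\delta-m}$ when the size drops. Fatou's lemma now gives
\[ \limsup_{b\to\infty}\EE[F(R'_b)]\le\EE[F(R)]-\tfrac12\,\EE[2^{-\delta-m}\,\mathbf 1_{\mathcal G}]<\EE[F(R)]. \]
This contradicts (2), and proves the theorem. \qed

\end{document}
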